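\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}

\begin{document}

\title{A quantitative Parisi formula and fluctuation bounds for\\ the ground state energy of spherical mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Sen identified the limit $GS$ of the ground state energy per site in the spherical mixed $p$-spin model. We prove their formula with a polynomial error, for every mixture and every external field. The expected ground state energy equals $N\cdot GS+O(N^{1/3}\log^3N)$, except possibly when there is no field and the optimal order parameter vanishes at the origin. In that case the upper bound persists and we prove the lower bound with error $N^{3/7}\log N$. Odd interactions are allowed. As applications, we obtain polynomial superconcentration and disorder chaos without a field, and a central limit theorem with a rate, centered at $N\cdot GS$, in the presence of a field.
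\end{abstract}

\tableofcontents

\section{Introduction}

Fix real numbers $(\gamma_p)_{p\ge2}$, not all zero, with $\sum_p2^p\gamma_p^2<\infty$, and put $\xi(s)=\sum_p\gamma_p^2s^p$. On the sphere $S_N\subset\mathbb R^N$ of radius $\sqrt N$, the spherical mixed $p$-spin model with external field $h$ has Hamiltonian
$$
H_N(\sigma)=\sum_{p\ge2}\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^N\sigma_i,
$$
where the couplings $g_{i_1,\dots,i_p}$ are independent standard Gaussians. Its covariance is $N\xi(R(\sigma,\tau))$, with $R(\sigma,\tau)=\sigma\cdot\tau/N$. We study the ground state energy
$$L_N=\max_{\sigma\in S_N}H_N(\sigma).$$
Chen and Sen \cite{CS} gave a variational formula for $GS=\lim L_N/N$. For even $\xi$ they also proved that $\Var(L_N)=o(N)$ if $h=0$, and a central limit theorem if $h\neq0$. We give a polynomial rate in each of these three statements, with no parity assumption. Throughout, $C$ and $c$ are positive constants that depend only on the model and may change from line to line.

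\subsection{The rate in the Parisi formula}

Let $\alpha:[0,1)\to[0,\infty)$ be nondecreasing and right-continuous, let $L>\int_0^1\alpha$, and write $\ell(q)=L-\int_0^q\alpha$. Theorem 1 of \cite{CS} states that
\begin{equation}\label{eq:CS}
GS=\min_{L,\alpha}\mathcal Q(\ell),\qquad \mathcal Q(\ell)=\frac12\Bigl(h^2\ell(0)+\int_0^1\Bigl(\xi''\ell+\frac1\ell\Bigr)dq\Bigr),
\end{equation}
and that the minimizer $(L_0,\alpha_0)$ is unique. See also Jagannath and Tobasco \cite{JT17}. We call the model \emph{exceptional} if $h=0$ and $\alpha_0(0)=0$. By Lemma \ref{lem:min} below, this can happen only if $h=\gamma_3=0$ and $\gamma_2\ne0$.

\begin{theorem}[Quantitative Parisi formula]\label{thm:rate}
If the model is not exceptional, then for all $N\geq2$,
$$
\bigl|\e L_N-N\cdot GS\bigr|\le CN^{1/3}\log^3N .
$$
If it is exceptional, then $-CN^{3/7}\log N\le \e L_N-N\cdot GS\le CN^{1/3}\log^3N$.
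\end{theorem}

Formula \eqref{eq:CS} has a constructive proof by Huang and Sellke \cite{HS}, and the limiting free energy is now known even for non-convex multi-species spherical models \cite{CM}. These results concern the limit. Finite-size corrections are known in special cases. For the pure models with $p\geq 3$ and $h=0$, Subag and Zeitouni \cite{SZ} showed that the correction is logarithmic. For the spherical Sherrington--Kirkpatrick (SK) model with $h=0$, $L_N$ is a multiple of the top eigenvalue of a GOE matrix, and $N\cdot GS-\e L_N$ is of exact order $N^{1/3}$ \cite{LR}. Thus no exponent below $1/3$ can hold for all mixtures. To our knowledge, no polynomial rate was available for a general spherical mixture.

The closest earlier work is that of Aronow and Lopatto \cite{AL}. For the Ising SK model without field they bound the correction to the expected ground state energy by $CN^{1/3}$ and its variance by $CN^{7/15}$. We use their method in Section \ref{sec:quad}. Their setting has three features that a general model lacks: $\xi$ is convex on $[-1,1]$, $\xi''(0)>0$, and $h=0$. Most of this paper is devoted to removing these three conditions on the sphere.

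\medskip
\noindent{\bf Open Problem.} We do not obtain the exponent $1/3$ in the lower bound for exceptional models. We expect it to hold, as it does for the spherical SK model, which is exceptional.

\subsection{Superconcentration and chaos in disorder}

For $0<t<1$, take two copies of the model whose corresponding couplings have correlation $t$, and let $\sigma_t^*,\tau_t^*$ be maximizers of the two Hamiltonians.

\begin{theorem}[Polynomial superconcentration]\label{thm:var}
Let $h=0$. Put $v_N=N^{1/3}\log^3N$ if the model is not exceptional and $v_N=N^{5/7}\log N$ if it is. Then for all $N\ge2$,
$$\Var(L_N)\le Cv_N.$$
Moreover, for every even $p$ and $0<t<1$,
$$\gamma_p^2\,\e R(\sigma_t^*,\tau_t^*)^p\le \frac{Cv_N}{(1-t)N}.$$
\end{theorem}

In particular, in a non-exceptional model with $h=0$ and some even interaction, the two ground states are nearly orthogonal as soon as $1-t\gg N^{-2/3}\log^3N$. The corresponding statements in \cite{CS}, and those of Eldan \cite{Eld1} for Ising models with odd interactions, carry no rate.

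\subsection{Fluctuation in the presence of a field}

Let $q_0$ be the smallest point in the support of the measure $d\alpha_0$, with $q_0=1$ if $\alpha_0=0$. Write $d_W$ for the $L^1$ Wasserstein distance.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $h\ne0$. Then $\chi:=\xi(q_0)-L_0^2\xi'(q_0)^2/2$ is positive, and for all $N\geq 2$,
$$
d_W\Bigl(\frac{L_N-N\cdot GS}{\sqrt N},\,\mathcal N(0,\chi)\Bigr)\le CN^{-1/6}\log^3N .
$$
\end{theorem}

Theorem 5 of \cite{CS} gives convergence in total variation for even $\xi$, with centering $\e L_N$ and without a rate. The extension of the Gaussian limit to other mixtures was raised there as a question.

\subsection{Structure of the paper}

Section \ref{sec:prelim} sets up Guerra's interpolation \cite{Gue} for fractional moments \cite{Tal}. Odd interactions are usually handled by Talagrand's positivity principle. We replace it with the quantitative Lemmas \ref{lem:neg} and \ref{lem:decay}. The differential inequality behind the second is akin to the covariance decay in stochastic localization \cite{Eld2}.

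Section \ref{sec:quad} treats $h=0$, $\gamma_2\neq0$. Lemmas \ref{lem:opt}--\ref{lem:overlap} there are adapted from \cite{AL}, to whom we owe the minimization at finite $N$, the observable $Y_q$, and the use of the Brascamp--Lieb inequality. Section \ref{sec:upper} proves the upper bound in all other cases.

The last two sections reduce the remaining lower bounds to Section \ref{sec:quad}. They split the model at a point determined by $\alpha_0$, as in Subag \cite{Sub} and Huang and Sellke \cite{HS}, but with an error of order $N^{1/3}$ up to logarithms. Section \ref{sec:KR} treats $h=\gamma_2=0$ by the Kac--Rice formula; the idea of bounding the bands around a critical point by interpolation comes from \cite{HS}. Section \ref{sec:field} treats $h\neq 0$ by an exactly solvable version of the iterations in \cite{Bol,AMS}.

\section{The variational problem and the interpolation}\label{sec:prelim}

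From now on we work on the unit sphere $\mathbb S\subset\mathbb R^N$, take $N$ large, and write
$$\varepsilon_N=N^{-2/3}\log^3N .$$
A \emph{mixture} is a series $\zeta(r)=\sum_{p\ge1}c_pr^p$ with $c_p\ge0$, $\zeta(2)<\infty$ and $\zeta''\not\equiv0$. Let $H_\zeta$ be the centered Gaussian field on the unit ball with covariance $\zeta(x\cdot y)/N$. It is linear in its family $J$ of couplings. Put
$$
M_N(\zeta)=\max_{\mathbb S}H_\zeta,\qquad f_N(s)=\frac1{sN}\log\e e^{sNM_N(\zeta)},\qquad f_N(0)=\e M_N(\zeta).
$$
Define $GS(\zeta)$ by \eqref{eq:CS} with $h^2=\zeta'(0)$ and $\xi''=\zeta''$. By rotation invariance, $M_N(\zeta)\to GS(\zeta)$ in probability. If $h=0$, then $L_N/N=M_N(\xi)$. We use three known facts.

First, $f_N$ is nondecreasing. It is also convex, since $M_N$ is a convex function of $J$ \cite[Theorem 1]{Chen}. As $f_N'(0)=N\Var(M_N)/2$, for $s>0$ we have
\begin{equation}\label{eq:convex}
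\e M_N\ge 2f_N(s/2)-f_N(s),\qquad N\Var(M_N)\le \frac2s\bigl(f_N(s)-\e M_N\bigr).
\end{equation}

Second, let $K$ be the supremum over the unit ball of the operator norms of the first three derivatives of $H_\zeta$. Dudley's bound and Gaussian concentration give (see the appendix of \cite{BSZ})
\begin{equation}\label{eq:K}
\e e^{2NK}\le e^{CN}.
\end{equation}

Third, let $V$ be a fixed subspace and $P$ the projection onto $V^\perp$. For $x\in V$ and $y\in V^\perp$ write
\begin{equation}\label{eq:split}
H_\zeta(x+y)=H_\zeta(x)+P\nabla H_\zeta(x)\cdot y+H^{\ge2}_x(y).
\end{equation}
The three terms are independent as fields in $(x,y)$, as one sees by expanding $\zeta(x\cdot x'+y\cdot y')$ in powers of $y\cdot y'$. The field $P\nabla H_\zeta$ has covariance $\zeta'(x\cdot x')P/N$. If $|x|^2=q$, then $H_x^{\geq2}$ has covariance $\Delta(q+y\cdot y',q)/N$, where
$$\Delta(u,q)=\zeta(u)-\zeta(q)-\zeta'(q)(u-q).$$
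For $q<1$ we define the \emph{band mixture} $\zeta^{[q]}(r)=\Delta(q+(1-q)r,q)$. It has no linear term and a positive quadratic term.

\subsection{Some auxiliary lemmas}

Let $(L_0,\alpha_0)$ be the minimizer for $\zeta$, and set
$$
\ell_0(q)=L_0-\int_0^q\alpha_0,\quad Z(q)=\int_0^q\ell_0^{-2},\quad g(q)=\int_q^1(\zeta'-Z),\quad T=\{q\in[0,1]:g(q)=0\}.
$$
The measure $d\alpha$ on $[0,1)$ always includes the atom $\alpha(0)$ at $0$. By \cite[Theorem 2]{CS}, the minimizer is characterized by
\begin{equation}\label{eq:char}
Z(1)=\zeta'(1),\qquad g\ge0,\qquad \supp d\alpha_0\subset T.
\end{equation}
In particular $q_0\in T$.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[$(i)$] On $T$ we have $Z=\zeta'$ and $\zeta''\ell_0^2\le1$. The function $\alpha_0$ is bounded.
\item[$(ii)$] If $\zeta'(0)>0$, then $q_0>0$. If moreover $q_0<1$, then $\alpha_0(q_0)>0$.
\item[$(iii)$] If $\zeta'(0)=0$, then $0\in T$, and $\alpha_0(0)=0$ implies $\zeta''(0)>0=\zeta'''(0)$. If $\zeta'(0)=\zeta''(0)=0$, then $T\setminus\{0\}$ has a smallest element $q_1>0$.
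\item[$(iv)$] If $q\in T$ and $q<1$, the minimizer for $\zeta^{[q]}$ has $\alpha(r)=\alpha_0(q+(1-q)r)$, and $GS(\zeta^{[q]})=\frac12\int_q^1(\zeta''\ell_0+1/\ell_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g'=Z-\zeta'$ and $g''=\ell_0^{-2}-\zeta''$. Since $g\ge0$, $g'(1)=0$ and $g'(0)\le0$, it follows that $g'=0$ and $g''\ge0$ on $T$. By Rolle's theorem, between any two points of $T$ there is a point where $\ell_0=(\zeta'')^{-1/2}$. If the support of $d\alpha_0$ accumulates at $1$, so do such points. The chords of the concave function $\ell_0$ between them have bounded slopes, so $\alpha_0$ is bounded. This proves $(i)$.

Suppose $q_0<1$ and $\alpha_0(q_0)=0$. Then the support accumulates at $q_0$ from the right, and so do the points where $\ell_0=(\zeta'')^{-1/2}$. Comparing values and right derivatives at $q_0$ gives $\zeta''(q_0)>0=\zeta'''(q_0)$. If $\zeta'''\equiv0$, then \eqref{eq:char} holds with $\alpha_0=0$, so that $q_0=1$. Hence $\zeta'''>0$ on $(0,1]$, and we must have $q_0=0$. Since $\zeta'(0)>0$ excludes $0\in T$ by $(i)$, we obtain $(ii)$.

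If $\zeta'(0)=0$ and $q_0>0$, then $(i)$ gives $\zeta'(q_0)=q_0/L_0^2\ge q_0\zeta''(q_0)$. So $\zeta$ is purely quadratic and $g\equiv0$. With the previous paragraph, this proves the first claim of $(iii)$. The second follows from $g''(0)>0$. For $(iv)$, the function $\ell_0(q+(1-q)r)/(1-q)$ satisfies \eqref{eq:char} for $\zeta^{[q]}$, with $g(q+(1-q)r)$ in place of $g$.
\end{proof}

The interpolation produces a different form of the functional. For bounded nondecreasing $\alpha\geq 0$, let $d(q)=\int_q^1\alpha\zeta''$. For $b>d(0)$ put $\lambda=1/(b-d)$ and
$$
\mathcal P(b,\alpha)=\frac12\Bigl(b+\zeta'(0)\lambda(0)+\int_0^1\zeta''\lambda-\int_0^1q\,\zeta''\alpha\,dq\Bigr),\qquad r(q)=\zeta'(0)\lambda(0)^2+\int_0^q\zeta''\lambda^2 .
$$

\begin{lemma}\label{lem:P}
\begin{itemize}
\item[$(i)$] There is $b\le d(0)+\zeta'(1)^{1/2}$ with $r(1)=1$. For this $b$,
$$\mathcal P(b,\alpha)=b-\frac12\int_0^1(r(q)+q)\zeta''\alpha\,dq\ge GS(\zeta).$$
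\item[$(ii)$] Let $b_0=1/\ell_0(1)$. If $\|\alpha-\alpha_0\|_1\le c$, then
$$\mathcal P(b_0,\alpha)\le GS(\zeta)+C\int \operatorname{dist}(q,T)^2\,d\alpha(q)+C\|\alpha-\alpha_0\|_1^2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $r(1)\le\zeta'(1)/(b-d(0))^2$. Also $r(1)\to\infty$ as $b\downarrow d(0)$, because $d(0)-d(q)\le\|\alpha\|_\infty(\zeta'(q)-\zeta'(0))$. So $b$ exists. Define $\ell(r(q))=\lambda(q)$, and $\ell=\lambda(0)$ on $[0,r(0)]$. Since $d\lambda=-\alpha\,dr$, this $\ell$ is admissible in \eqref{eq:CS}. Let $I=\int_0^1 1/\ell=\zeta'(0)\lambda(0)+\int\zeta''\lambda$. Integration by parts gives
$$
b=\frac{r(1)}{\lambda(1)}=I+\int r\zeta''\alpha\,dq,\qquad 2\mathcal Q(\ell)=2I+\int\alpha(q)\bigl(\zeta'(r(q))-\zeta'(q)\bigr)dr(q).
$$
The first identity gives the stated expression for $\mathcal P$. Together they give
\begin{equation}\label{eq:PQ}
2\mathcal P(b,\alpha)-2\mathcal Q(\ell)=-\int\alpha(q)\,d\bigl[\Delta(r(q),q)\bigr]=\int\Delta(r(q),q)\,d\alpha(q)\ge0 .
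\end{equation}

$(ii)$ The increasing map $r_0=Z^{-1}\circ\zeta'$ fixes $T$, so $\alpha_0\circ r_0=\alpha_0$. Therefore $1/\ell_0(r_0(q))$ has derivative $\alpha_0\zeta''$. For the pair $(b_0,\alpha_0)$ we thus have $\lambda=\ell_0\circ r_0$ and $r=r_0$, and \eqref{eq:PQ} gives $\mathcal P(b_0,\alpha_0)=GS(\zeta)$. Expanding $1/(b_0-d)$ in $d$,
$$
\mathcal P(b_0,\alpha)=GS(\zeta)+\frac12\int\hat g\,d(\alpha-\alpha_0)+O(\|\alpha-\alpha_0\|_1^2),\qquad \hat g(x)=\int_x^1(r_0(q)-q)\zeta''(q)\,dq .
$$
For $x\in T$ we have $\hat g'(x)=0$ and $\hat g(x)=\int_x^1u\,d(Z-\zeta')(u)=g(x)=0$. Since $\hat g'$ is Lipschitz, $|\hat g|\le C\operatorname{dist}(\cdot,T)^2$.
\end{proof}

\subsection{The interpolation}

Fix $0\le s<\beta<\infty$ and a measure $\nu$ on $[0,1]$ of total mass $\beta-s$. Put $\alpha(q)=s+\nu([0,q])$. For $t\in[0,1]$ let $\kappa=(1-t)\zeta''$, and let $\Phi$ solve, on $[0,1]\times\mathbb R^N$,
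$$
\partial_q\Phi=-\frac\kappa2\Bigl(\frac{\tr\nabla^2\Phi}N+\alpha|\nabla\Phi|^2\Bigr),\qquad \Phi(1,x)=\frac1{\beta N}\log\int_{\mathbb S}e^{\beta N(\sqrt tH_\zeta(\sigma)+x\cdot\sigma)}d\sigma,
$$
where $d\sigma$ is the uniform probability measure. With an independent $X_0\sim \mathcal N(0,(1-t)\zeta'(0)I/N)$, set
$$
\varphi(t,\alpha)=\frac1{sN}\log\e e^{sN\Phi(0,X_0)}-\frac12\int_0^1q\,\kappa\alpha\,dq .
$$
For $s=0$ the first term means $\e\Phi(0,X_0)$. The value $\varphi(1,\alpha)$ does not depend on $\nu$, and it increases to $f_N(s)$ as $\beta\to\infty$.

Expectations of the following objects are taken under a tilted law. Reweight $(J,X_0)$ by a density proportional to $e^{sN\Phi(0,X_0)}$. Run $dX_q=\kappa\alpha\nabla\Phi(q,X_q)\,dq+\sqrt{\kappa/N}\,dW_q$ with a Brownian motion $W$. Finally, sample $\sigma$ from the Gibbs measure that defines $\Phi(1,X_1)$. Let $\mathcal F_q$ be generated by $J$ and $(X_u)_{u\le q}$, and put
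$$
m_q=\nabla\Phi(q,X_q)=\e[\sigma|\mathcal F_q],\quad \Sigma_q=\operatorname{Cov}(\sigma|\mathcal F_q),\quad \Gamma_q=\nabla^2\Phi(q,X_q),\quad\rho(q)=\e|m_q|^2 .
$$
Let $R_q=\sigma\cdot\sigma'$, where $\sigma'$ is a conditionally independent copy of $\sigma$ given $\mathcal F_q$.

If $\nu$ has finite support, $\Phi$ is given by the usual Cole--Hopf recursion, so it is jointly convex in $(J,x)$. The transition densities then telescope. The law of $J$, $\sigma$ and the values of $X$ on $\supp\nu\cup\{0,1\}$ has density proportional to
\begin{equation}\label{eq:density}
\exp N\Bigl(\beta\bigl(\sqrt tH_\zeta(\sigma)+X_1\cdot\sigma\bigr)-\int\Phi(q,X_q)\,\nu(dq)\Bigr)
\end{equation}
with respect to the untilted Gaussian law times $d\sigma$. For fixed $N$ and $\beta$, the $x$-derivatives of $\Phi$ of each positive order are bounded and depend continuously on $\alpha\in L^1$. So identities for finitely supported $\nu$ extend to all $\nu$; see \cite{AC,JT16,AL} for this standard calculus. Gaussian integration by parts in \eqref{eq:density} gives Guerra's identity, and linearizing the equation for $\Phi$ gives the first variation:
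\begin{gather}
\partial_t\varphi(t,\alpha)=-\frac12\int\e\Delta(R_q,q)\,\nu(dq),\label{eq:guerra}\\
\frac d{d\theta}\varphi\bigl(t,\alpha+\theta(\tilde\alpha-\alpha)\bigr)\Big|_{\theta=0+}=\frac12\int G\,d(\tilde\nu-\nu),\qquad G(x)=\int_x^1\kappa(q)(\rho(q)-q)\,dq.\label{eq:first}
\end{gather}
By It\^o's formula, $dm_q=\sqrt{\kappa/N}\,\Gamma_q\,dW_q$, and $\Gamma_q+\int_0^q\kappa\alpha\Gamma^2$ is a martingale. Since $\Gamma_1=\beta N\Sigma_1$, we get
$$\Gamma_q=\e\Bigl[\Gamma_1+\int_q^1\kappa\alpha\Gamma^2\,\Big|\,\mathcal F_q\Bigr],\qquad N\Sigma_q=\e\Bigl[\frac{\Gamma_1}\beta+\int_q^1\kappa\Gamma^2\,\Big|\,\mathcal F_q\Bigr].$$
Hence $\rho$ is continuously differentiable, and
\begin{equation}\label{eq:ito}
\rho'(q)=\frac{\kappa(q)}N\,\e\tr\Gamma_q^2,\qquad \Gamma_q\succeq\alpha(q)N\Sigma_q .
\end{equation}

At $t=0$ we have $\Phi(1,x)\le|x|\le b/2+|x|^2/(2b)$. The recursion is monotone in the terminal condition, and the solution with this quadratic terminal condition is $(b+\lambda(q)|x|^2+\int_q^1\zeta''\lambda)/2$. Thus
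\begin{equation}\label{eq:t0}
\varphi(0,\alpha)\le\mathcal P(b,\alpha)\qquad\text{if }s\,\zeta'(0)=0 .
\end{equation}
If $\zeta$ is convex on $[-1,1]$, then $\Delta\ge0$. Taking $s=0$ and $\alpha=\alpha_0$ on $[0,1)$ gives Guerra's bound,
\begin{equation}\label{eq:convexbound}
\e M_N(\zeta)\le GS(\zeta)\qquad\text{if $\zeta$ is convex on }[-1,1].
\end{equation}

\subsection{Control of negative overlaps}

In general $\Delta(u,q)$ can be negative for $u<0$. We control its negative part through
$$V(q)=\e\bigl((\sigma-m_q)\cdot m_q\bigr)^2 .$$

\begin{lemma}\label{lem:neg}
\begin{itemize}
\item[$(i)$] $\e\Delta(R_q,q)\ge\e\Delta(|m_q|^2,q)-\zeta''(1)V(q)$.
\item[$(ii)$] $\Delta(u,q)\ge-\zeta''(1)(-q-u)_+^2/2$ for $u\in[-1,1]$ and $q\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For each $p$,
$$\e[R_q^p|\mathcal F_q]=\bigl|\e[\sigma^{\otimes p}|\mathcal F_q]\bigr|^2\ge2\,\e[(\sigma\cdot m_q)^p|\mathcal F_q]-|m_q|^{2p}.$$
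Multiply by $c_p$, sum, and expand $\zeta(\sigma\cdot m_q)$ to second order around $|m_q|^2$. This is the conditional mean of both $\sigma\cdot m_q$ and $R_q$, and the claim follows.

$(ii)$ We have $u^p-pq^{p-1}u+(p-1)q^p\ge0$ for $u\ge-q$, so $\Delta(u,q)\ge0$ there. For $u<-q$, expand around $-q$ and use $\zeta'(-q)\le\zeta'(q)$.
\end{proof}

In particular $\Delta(\cdot,1)\ge0$, so an atom of $\nu$ at $1$ can be ignored in upper bounds. Take $s=a>0$ and put all of $\nu$ at $1$. The quadratic bound on $|x|$ then gives, for every mixture and every $b>a\zeta'(1)$,
\begin{equation}\label{eq:const}
2f_N(a)\le b+\frac1a\log\frac b{b-a\zeta'(1)}-a\bigl(\zeta'(1)-\zeta(1)\bigr).
\end{equation}

The next lemma says that $\sigma$ has conditional variance of order $1/N$ in any direction chosen some time in advance. The direction $m_q$ is not of this kind, but it is a sum of $O(\log N)$ such directions and a negligible remainder.

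\begin{lemma}\label{lem:decay}
Suppose that $0<\tau\le q$ and $\kappa\alpha\ge k>0$ on $[q-\tau,q]$.
\begin{itemize}
\item[$(i)$] If $y$ is a bounded random vector that is conditionally independent of $(X,\sigma)$ given $\mathcal F_{q-\tau}$, then
$$\e\bigl((\sigma-m_q)\cdot y\bigr)^2\le\frac{\e|y|^2}{\alpha(q)Nk\tau}.$$
\item[$(ii)$] Let $n=\lceil3\log_2N\rceil$, $\tau_i=2^{-i}\tau$ and $\omega_i(q)=(\rho(q)-\rho(q-\tau_i))/\tau_i$. Then
$$V(q)\le(n+2)\Bigl[\frac1{\alpha(q)Nk}\Bigl(\frac{\rho(q-\tau)}\tau+2\sum_{i<n}\omega_i(q)\Bigr)+\frac{\omega_n(q)}{N^3}\Bigr].$$
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ On $[q-\tau,q]$ the nonnegative function $F(u)=\e\,y^{\mathsf T}\Gamma_uy$ satisfies
$$F'=-\kappa\alpha\,\e|\Gamma_uy|^2\le-kF^2/\e|y|^2 .$$
Hence $F(q)\le\e|y|^2/(k\tau)$. Now use \eqref{eq:ito}.

$(ii)$ Write
$$m_q=m_{q-\tau}+\sum_{i<n}(m_{q-\tau_{i+1}}-m_{q-\tau_i})+(m_q-m_{q-\tau_n})$$
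and use the Cauchy--Schwarz inequality. Part $(i)$ applies to the first term. It applies to the $i$th increment with $\tau_{i+1}$ in place of $\tau$, and this increment has second moment at most $\tau_i\omega_i(q)$. For the last term use $\Sigma_q\preceq I$.
\end{proof}

\section{Proof for models with a quadratic term and no field}\label{sec:quad}

In this section $\zeta'(0)=0<\zeta''(0)$. We prove the following estimate.

\begin{proposition}\label{prop:quad}
There is $s_0\in(0,1]$ such that for $1/N\le s\le s_0$,
$$
-\frac{C\log N}{s^{1/3}N^{2/3}}\le f_N(s)-GS(\zeta)\le C(s-\alpha_0(0))_+^2+\frac{C\log^4N}{sN}.
$$
\end{proposition}

\subsection{The minimizer at finite $N$}

Take $\beta=N^2$ and let $\Psi(t)=\min_\nu\varphi(t,\alpha)$. The minimum is attained by compactness. By \eqref{eq:guerra}, $\Psi$ is $C\beta$-Lipschitz. Wherever it is differentiable, $\Psi'(t)=\partial_t\varphi(t,\alpha)$ for any minimizer $\alpha$. In the next three lemmas $t<1$, $\nu$ is a minimizer, and $\kappa_0=(1-t)\zeta''(0)$.

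\begin{lemma}\label{lem:opt}
For $q\in\supp\nu$ we have $\rho(q)=q$, and $\rho(q)-\rho(q-\tau)\le C\tau$ for $0\le\tau\le q$. Moreover,
$$
\e\tr(\Gamma_q\Sigma_q)\le\frac1{\alpha(q)\kappa_0},\qquad \e\tr\Sigma_q^2\le\frac1{\alpha(q)^2N\kappa_0},\qquad \alpha(q)(1-q)\le\kappa_0^{-1/2}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:first}, $q$ minimizes $G$ on $[0,1]$. Since $G'(1)>0$ and $G'(0)\le0$, we get $G'(q)=0$ and $G''(q)\ge0$. That is, $\rho(q)=q$ and $\rho'(q)\le1$, so $\e\tr\Gamma_q^2\le N/\kappa_0$. The three displayed bounds follow from \eqref{eq:ito}; for the last one use $\e\tr\Sigma_q=1-q$ and $(\tr\Gamma_q)^2\le N\tr\Gamma_q^2$. If $2\tau\le q$, the inequality $G(q-2\tau)\ge G(q)$ and the monotonicity of $\rho$ give
$$\kappa_0\tau\bigl(q-\rho(q-\tau)\bigr)\le\int_{q-2\tau}^q\kappa(u)(q-\rho(u))\,du\le\int_{q-2\tau}^q\kappa(u)(q-u)\,du\le2\kappa(1)\tau^2 .$$
If $2\tau>q$, then $q-\rho(q-\tau)<2\tau$.
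\end{proof}

Put $Y_q=\sigma\cdot m_q-|m_q|^2/2\in[-3/2,1/2]$.

\begin{lemma}\label{lem:BL}
For bounded measurable $\psi$,
$$\Var\Bigl(\int\psi(q)Y_q\,\nu(dq)\Bigr)\le\frac1N\int\psi(q)^2\,\e\tr(\Gamma_q\Sigma_q)\,\nu(dq).$$
\end{lemma}

\begin{proof}
We prove this for every $\nu$, minimizing or not. By approximation we may assume that $\psi$ is continuous, that $\nu$ has finite support, and that $\zeta$ is a polynomial. Let $F=\int\psi Y\,d\nu$. By rotation invariance, the conditional law of $F$ given $\sigma$ does not depend on $\sigma$. So it suffices to bound the conditional variance.

Let $z$ consist of $J$ and the increments of $X$ in \eqref{eq:density}. Given $\sigma$, it has a density $e^{-U}$ with $\nabla^2U\succ N\int A_q\,\nu(dq)$, where $A_q$ is the Hessian of $\Phi(q,X_q)$ in $z$. For a direction $v$ we have $\partial_vY_q=(\sigma-m_q)\cdot\partial_vm_q$. The Cauchy--Schwarz inequality for the nonnegative Hessian of $\Phi$ in $(J,x)$ gives
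$$(\partial_vY_q)^2\le(v^{\mathsf T}A_qv)\,(\sigma-m_q)^{\mathsf T}\Gamma_q(\sigma-m_q).$$
A second application, in $L^2(\nu)$, gives
$$\nabla F^{\mathsf T}(\nabla^2U)^{-1}\nabla F=\sup_v\frac{(\partial_vF)^2}{v^{\mathsf T}\nabla^2Uv}\le\frac1N\int\psi^2\,(\sigma-m_q)^{\mathsf T}\Gamma_q(\sigma-m_q)\,d\nu .$$
By the Brascamp--Lieb inequality \cite{BL}, the conditional variance of $F$ is at most the conditional mean of the left side. Average over $\sigma$.
\end{proof}

\begin{lemma}\label{lem:overlap}
$\int\Var(R_q)\,\nu(dq)\le Cs^{-1/3}(N\kappa_0)^{-2/3}\log N$.
\end{lemma}

\begin{proof}
Conditioning on $\mathcal F_q$ shows that
$$\Var R_q=\Var|m_q|^2+2V(q)+\e\tr\Sigma_q^2\le4\Var Y_q+\e\tr\Sigma_q^2 .$$
For $v\in(s,\beta)$ let $q(v)=\inf\{q:\alpha(q)\ge v\}$. This map carries Lebesgue measure to $\nu$, takes values in $\supp\nu$, and satisfies $\alpha(q(v))\ge v$. For $a=2^js<\beta$ put $B=(a,\min(2a,\beta))$ and $\epsilon=1/(a^2N\kappa_0)$. After summing over $j$, it suffices to show that
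\begin{equation}\label{eq:dyadic}
\int_B\Var R_{q(v)}\,dv\le Ca\epsilon^{2/3}\log N .
\end{equation}
This is trivial if $\epsilon\ge1$, so let $\epsilon<1$. Note that $\e\tr\Sigma_{q(v)}^2\le\epsilon$ on $B$. Cut $B$ into at most $2\epsilon^{-1/3}$ intervals, on each of which $q(v)$ varies by at most $w=\epsilon^{1/3}$. For two values $q\le q'$ taken on the same interval,
$$Y_{q'}-Y_q=D+\tfrac12|m_{q'}-m_q|^2,\qquad D=(\sigma-m_{q'})\cdot(m_{q'}-m_q).$$
Since $\e|m_{q'}-m_q|^2=q'-q\le w$,
$$\e D^2\le(\e\tr\Sigma_{q'}^2)^{1/2}(\e|m_{q'}-m_q|^4)^{1/2}\le2\sqrt{\epsilon w}=2\epsilon^{2/3}.$$
As $\e Y_q=q/2$, the centered variables satisfy $\bar Y_q\le\bar Y_{q'}+w/2+|D|$.

Let the interval have endpoints $v_-<v_+$, and let $v$ lie inside it. We bound $\bar Y_{q(v)}$ from above by averaging the last inequality over $(v,v_+)$, and from below by averaging over $(v_-,v)$. By Lemmas \ref{lem:opt} and \ref{lem:BL}, the average of $Y_{q(\cdot)}$ over a subinterval of $B$ of length $l$ has variance at most $\min(1,a\epsilon/l)$. Hence
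$$\Var Y_{q(v)}\le C\Bigl(\epsilon^{2/3}+\min\Bigl(1,\frac{a\epsilon}{v_+-v}\Bigr)+\min\Bigl(1,\frac{a\epsilon}{v-v_-}\Bigr)\Bigr).$$
Each minimum integrates over $(v_-,v_+)$ to at most $a\epsilon(1+\log(1/\epsilon))\le Ca\epsilon\log N$. Summing over the intervals gives \eqref{eq:dyadic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quad} and its consequences}

\begin{proof}[\bf Proof of Proposition \ref{prop:quad}]
{\bf Step I: $t=1$.} A cap of radius $1/\beta$ has measure at least $(3\beta)^{-N}$. So $F=\Phi(1,0)$ satisfies $F\le M_N\le K$ and
$$M_N\le F+\frac{K+\log3\beta}\beta\le\Bigl(1-\frac1\beta\Bigr)F+\frac{2K+\log3\beta}\beta .$$
H\"older's inequality, \eqref{eq:K} and $\Psi(1)\geq0$ give $0\le f_N(s)-\Psi(1)\le C/N$.

{\bf Step II: $t=0$.} Apply \eqref{eq:t0} and Lemma \ref{lem:P}$(ii)$ to $\alpha_0+(s-\alpha_0(0))_+$. Since $0\in T$, for $s_0$ small we get
$$\Psi(0)\le GS(\zeta)+C(s-\alpha_0(0))_+^2 .$$
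For a lower bound, let $\alpha$ be a minimizer at $t=0$, and take $b,\lambda,r$ from Lemma \ref{lem:P}$(i)$. Lemma \ref{lem:opt} gives $\alpha(q)\le\min(\beta,C/(1-q))$ for all $q<1$, so $b\le C\log N$. Put
$$u_q=\int_0^q\lambda\sqrt{\zeta''/N}\,dW,\qquad \tilde X_q=\int_0^q\zeta''\alpha u\,dq'+\int_0^q\sqrt{\zeta''/N}\,dW .$$
Then $\e|u_q|^2=r(q)$, $u_1\sim \mathcal N(0,I/N)$, and $\tilde X_1=bu_1$ because $1+\lambda d=b\lambda$. It\^o's formula for $\Phi(q,\tilde X_q)$ yields
$$\Phi(0,0)\ge\e\Phi(1,bu_1)-\frac12\int_0^1 r\zeta''\alpha\,dq .$$
We have $\Phi(1,x)\ge(1-1/\beta)|x|-\beta^{-1}\log3\beta$ and $\e|u_1|\ge1-1/N$. Thus Lemma \ref{lem:P}$(i)$ gives $\Psi(0)\ge GS(\zeta)-CN^{-1}\log N$.

{\bf Step III: the derivative.} On $\supp\nu$ we have $\e R_q=q$, so $\e\Delta(R_q,q)\le C\Var R_q$. The bound in Lemma \ref{lem:overlap} is integrable in $t$, and the lower bound of the proposition follows.

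For the upper bound, apply Lemma \ref{lem:decay}$(ii)$ at $q\in\supp\nu$ with $\tau=q$ and $k=s\kappa_0$. By Lemma \ref{lem:opt},
$$V(q)\le\frac{C\log^2N}{\alpha(q)Ns\kappa_0}+\frac{C\log N}{N^3}.$$
This also holds if $q=0$, where $m_0=0$. Since $\int d\nu/\alpha\le\log(\beta/s)\le3\log N$, Lemma \ref{lem:neg}$(i)$ gives
$$\Psi'(t)\le\frac{C\log^3N}{sN(1-t)}.$$
Integrate up to $t=1-N^{-3}$, and use the Lipschitz bound on the remaining interval.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rate} and of the variance bound when $h=0$, $\gamma_2\ne0$]
If $\alpha_0(0)>0$, use \eqref{eq:convex} with $s=\min(s_0,\alpha_0(0))$. This gives
\begin{equation}\label{eq:good}
|\e M_N(\zeta)-GS(\zeta)|\le C\varepsilon_N,\qquad \Var M_N(\zeta)\le C\varepsilon_N/N .
\end{equation}
If $\alpha_0(0)=0$, the upper bound follows from $f_N(0)\le f_N(N^{-1/3}\log N)$. For $s=N^{-2/7}$, both $f_N(s)$ and $f_N(s/2)$ lie within $CN^{-4/7}\log N$ of $GS$. So \eqref{eq:convex} gives the lower bound, and also $\Var(L_N)=N^2\Var(M_N)\le CN^{5/7}\log N$.
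\end{proof}

By Lemma \ref{lem:min}$(iv)$, the bounds \eqref{eq:good} apply to the band mixture of any model at any $q\in T\cap(0,1)$ with $\alpha_0(q)>0$.

\section{Proof of the upper bound in the remaining cases}\label{sec:upper}

Here we interpolate with a fixed, smoothed version of $\alpha_0$.

\begin{proposition}\label{prop:upper}
If $\zeta'(0)>0$, or if $\zeta'(0)=\zeta''(0)=0$, then $f_N(\alpha_0(0))\le GS(\zeta)+C\varepsilon_N$.
\end{proposition}

\begin{proof}
Let $s=\alpha_0(0)$, and let $\nu_*$ be the restriction of $d\alpha_0$ to $(0,1)$. Put $q_*=q_0$ in the first case and $q_*=q_1$ in the second. By Lemma \ref{lem:min}, $s\zeta'(0)=0$, $q_*>0$, and $\nu_*$ is a finite measure on $T\cap[q_*,1)$. If $q_*=1$, the claim follows from \eqref{eq:guerra} and \eqref{eq:t0} with $\alpha=\alpha_0$. So let $q_*<1$ and $n_*=\nu_*(\{q_*\})$. In both cases $s+n_*>0$.

Let $w=N^{-1/3}$, and let $\theta\in(0,1)$ be a constant chosen below. Leave the mass $\theta n_*$ at $q_*$. Move all other mass of $\nu_*$ to the right by an amount uniform on $[w,2w]$, and let $\nu_c$ be the part that lands in $[0,1)$. Let $\nu$ be $\theta n_*\delta_{q_*}+\nu_c$ plus the atom at $1$ that makes the total mass $\beta-s$. By \eqref{eq:t0} and Lemma \ref{lem:P}$(ii)$,
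\begin{equation}\label{eq:cost}
\varphi(0,\alpha)\le GS(\zeta)+Cw^2 .
\end{equation}

On $[q_*,1]$ we have $\alpha\ge s+\theta n_*>0$ and $\kappa\geq c(1-t)$. The measure $\nu_c$ lives on $[q_*+w,1)$, has bounded mass, and has density at most $C/w$. Apply Lemma \ref{lem:decay}$(ii)$ with $\tau=w$. Since $\rho$ is nondecreasing with values in $[0,1]$, we have $\int\omega_i\,dq\le1$. Hence
$$\int V\,d\nu_c\le\frac{C\log^2N}{(1-t)wN}.$$
Also $\Delta(u,q)\ge c_1(u-q)^2$ for $u\in[0,1]$ and $q\ge q_*$, with $c_1=3\zeta''(q_*/2)/8$. So Lemma \ref{lem:neg}$(i)$ gives
\begin{equation}\label{eq:gain}
\int\e\Delta(R_q,q)\,d\nu_c\ge c_1\int\e(|m_q|^2-q)^2\,d\nu_c-\frac{C\log^2N}{(1-t)wN}.
\end{equation}

It remains to treat the atom at $q_*$, and we do so with the positive term in \eqref{eq:gain}. Let $(m',\sigma')$ be a conditionally independent copy of $(m,\sigma)$ given $\mathcal F_{q_*}$, and let $q\in[q_*+w,q_*+2w]$. Then
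$$R_{q_*}=m_q\cdot m_q'+(\sigma-m_q)\cdot\sigma'+(\sigma'-m_q')\cdot m_q .$$
The first term is at least $-(|m_q|^2+|m_q'|^2)/2$. By Lemma \ref{lem:decay}$(i)$, the other two have second moments at most $C/((1-t)wN)$. So Lemma \ref{lem:neg}$(ii)$ gives
$$\e\Delta(R_{q_*},q_*)\ge-C_1\e(|m_q|^2-q)^2-Cw^2-\frac C{(1-t)wN},$$
where $C_1$ does not depend on $\theta$. Average over $q$. The measure $\nu_c$ dominates $(1-\theta)n_*$ times the uniform law of $q$. Choosing $\theta$ with $\theta C_1\le(1-\theta)c_1$, we obtain from \eqref{eq:guerra} and \eqref{eq:gain}
$$\partial_t\varphi(t,\alpha)\le Cw^2+\frac{C\log^2N}{(1-t)wN}.$$
Also $\partial_t\varphi\le C$, since $\nu([0,1))\le C$. The minimum of these two bounds integrates to at most $C\varepsilon_N$, uniformly in $\beta$. Add \eqref{eq:cost} and let $\beta\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{thm:rate}]
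The case $h=0$ is now covered. For $h\ne0$ take $\zeta(r)=\xi(r)+h^2r$. By rotation invariance, $NM_N(\zeta)$ has the law of $L_N$ with the field $h$ replaced by $h|z|$, where $z\sim \mathcal N(0,I/N)$ is independent. Now $\e L_N/N$ is convex and $1$-Lipschitz in the field, and $1-1/N\le\e|z|\le1$. So $\e L_N/N\le f_N(0)+|h|/N$, and Proposition \ref{prop:upper} applies.
\end{proof}

\section{Proof of the lower bound without a quadratic term}\label{sec:KR}

In this section $h=\gamma_2=0$. By \eqref{eq:convex}, it will be enough to reach the right energy with a probability that is not too small.

\begin{proposition}\label{prop:KR}
$\p\bigl(M_N(\xi)\ge GS-C\varepsilon_N\bigr)\ge\exp(-CN^{1/3})$.
\end{proposition}

If $\xi$ is a monomial, this follows from \cite[Corollary 2]{SZ}, which states that $L_N-N\cdot GS+c\log N$ converges in law for a suitable $c$. So assume that $\xi$ is not a monomial.

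\subsection{Control of the bands around a critical point}

By Lemma \ref{lem:min}, $\alpha_0$ equals a constant $a>0$ on $[0,q_1)$. Put
$$\zeta(r)=\xi(q_1r),\qquad H(x)=H_\xi(\sqrt{q_1}\,x),\qquad \ell(r)=\ell_0(q_1r)/q_1=:L-ar,\qquad\delta=\ell(1).$$
From now on $Z$ and $g$ are built from $\zeta$ and $\ell$. Then $Z(r)=r/(L\ell(r))$, and
$$\zeta'(1)=\frac1{L\delta},\qquad\delta^2\zeta''(1)\le1,\qquad g(0)=0,\qquad g>0\text{ on }(0,1).$$
Let $E=\delta\zeta'(1)+a\zeta(1)$. Integration by parts, with $1/\ell=Z'\ell$, gives for $\varrho\in[0,1]$
\begin{equation}\label{eq:ibp}
\int_\varrho^1\zeta''\ell=E-\zeta'(\varrho)\ell(\varrho)-a\zeta(\varrho),\qquad\int_\varrho^1\frac1\ell=E-\frac\varrho L-a\zeta(\varrho)-ag(\varrho).
\end{equation}
At $\varrho=0$ this shows that $aE=\log(L/\delta)$ and $GS=E+GS(\xi^{[q_1]})$. The last term is absent if $q_1=1$.

Fix $x\in\mathbb S$. Let $\mu=x\cdot\nabla H(x)$, and let $\nabla_\perp H(x)$ be the tangential gradient. The vector $(H(x),\mu)$ has covariance $S/N$, where
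$$S=\begin{pmatrix}\zeta(1)&\zeta'(1)\\ \zeta'(1)&\zeta'(1)+\zeta''(1)\end{pmatrix},\qquad S\binom a\delta=\binom E{\mu_*},\qquad\mu_*=\frac1\delta+\delta\zeta''(1).$$
The matrix $S$ is invertible because $\zeta$ is not a monomial. Let $\eta=N^{-4/9}$. We condition on
\begin{equation}\label{eq:cond}
\nabla_\perp H(x)=0,\quad H(x)=E+u,\quad\mu=\mu_*+v,\qquad u\in[N^{-2/3},2N^{-2/3}],\quad v\in[\eta,2\eta].
\end{equation}

\begin{lemma}\label{lem:bands}
Given \eqref{eq:cond}, we have $H(y)<H(x)$ for all $y\in\mathbb S\setminus\{\pm x\}$ with probability tending to one, uniformly in $u,v$.
\end{lemma}

\begin{proof}
Let $B_r=\{y\in\mathbb S:x\cdot y=r\}$. The conditional mean of $H$ on $B_r$ is
$$a\zeta(r)+\delta r\zeta'(r)+uk_1(r)+vk_2(r),$$
where $k_1,k_2$ are the linear combinations of $\zeta(r)$ and $r\zeta'(r)$ with $k_1(1)=k_2'(1)=1$ and $k_1'(1)=k_2(1)=0$. The centered part $\tilde H$ is the residual of $H$ after regression on $(H(x),\nabla H(x))$. By \eqref{eq:K}, its first three derivatives are bounded by $C$ with probability tending to one.

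On $B_r$ with $|r|<1$, $\tilde H$ is the sum of a centered Gaussian constant of variance $O(1/N)$ and a copy of $H_{\zeta_r}$ restricted to an equator, where
$$\zeta_r(w)=\zeta(r^2+(1-r^2)w)-\zeta(r^2)-\frac{\zeta'(r)^2}{\zeta'(1)}(1-r^2)w .$$
Put $\varrho=|r|$, and use the test function $w\mapsto\ell(\max(\varrho,r^2+(1-r^2)w))/(1-r^2)$ in \eqref{eq:CS}. With \eqref{eq:ibp} we get
\begin{align*}
2GS(\zeta_r)&\le\bigl(\zeta'(\varrho)-L\delta\zeta'(r)^2\bigr)\ell(\varrho)+\frac{\varrho(1-\varrho)}{\ell(\varrho)}+\int_\varrho^1\Bigl(\zeta''\ell+\frac1\ell\Bigr)\\
&=2E-2a\zeta(\varrho)-ag(\varrho)-\delta\Bigl(L\ell(\varrho)\zeta'(r)^2+\frac{r^2}{L\ell(\varrho)}\Bigr).
\end{align*}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:band}
GS(\zeta_r)+a\zeta(r)+\delta r\zeta'(r)\le E-\frac a2g(|r|)-a\bigl(\zeta(|r|)-\zeta(r)\bigr).
\end{equation}
If $\zeta$ is even, then so is $H$, and we need only consider $r\ge0$. Fix a small constant $\bar r>0$. There are three ranges.

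{\bf Case I: $|r|\le \bar r$.} The unconditioned field on $B_r$ is a Gaussian constant of variance $\zeta(r^2)/N$ plus an independent field with mixture $\zeta(r^2+(1-r^2)w)-\zeta(r^2)$. Apply \eqref{eq:const} to this mixture with $b=(1-r^2)/\delta$. The right side of \eqref{eq:const} equals $2E-r^2/L-a\zeta(r^2)$. By Jensen's inequality,
$$\e\exp\Bigl(aN\max_{B_r}\tilde H\Bigr)\le\e\exp\Bigl(aN\max_{B_r}H\Bigr)\le\exp\Bigl(aN\Bigl(E-\frac{r^2}{2L}\Bigr)\Bigr),$$
where the middle expectation is unconditional. Since $\gamma_2=0$, the conditional mean on $B_r$ is $O(|r|^3)$, hence at most $r^2/(2L)$. So the conditioned maximum on $B_r$ exceeds $E+u/2$ with probability at most $\exp(-cN^{1/3})$. Take a union bound over a grid of mesh $1/N$, and use the derivative bound between grid points.

{\bf Case II: $|r|\ge \bar r$ and $r\le1-\bar r$.} The right side of \eqref{eq:band} is at most $E-c$. For $r>0$ this is because $g>0$, and for $r<0$ because $\zeta$ is not even. Apply the convergence $M_N(\zeta_r)\to GS(\zeta_r)$ on a fixed fine grid in $(-1,1)$, and use the derivative bound again.

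{\bf Case III: $1-\bar r\le r<1$.} Now $\zeta_r$ is convex on $[-1,1]$, because $2r^2-1\ge0$. Also $uk_1(r)+vk_2(r)\le u-\eta(1-r)/3$. By \eqref{eq:convexbound} and \eqref{eq:band}, the variable
$$D_r=\max_{y\in B_r}\frac{H(y)-H(x)}{1-r}$$
has conditional mean at most $-\eta/3$. Since $\tilde H$ and $\nabla\tilde H$ vanish at $x$,
$$\frac{\tilde H(y)}{1-r}=2\int_0^1(1-\tau)\,e_y^{\mathsf T}\nabla^2\tilde H(x+\tau(y-x))\,e_y\,d\tau,\qquad e_y=\frac{y-x}{|y-x|}.$$
This has variance at most $C/N$. Gaussian concentration gives $\p(D_r>-\eta/6)\le\exp(-cN^{1/9})$. The same formula shows that $D_r$ is $C$-Lipschitz in $\arccos r$ when the derivative bound holds. A union bound over a grid of mesh $1/N$ in $\arccos r$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:KR} and Theorem \ref{thm:var}}

\begin{proof}[\bf Proof of Proposition \ref{prop:KR}]
Call a critical point $x$ of $H$ on $\mathbb S$ \emph{good} if three conditions hold. The pair $(H(x),\mu)$ lies in the window \eqref{eq:cond}. The conclusion of Lemma \ref{lem:bands} holds. If $q_1<1$, the remainder in \eqref{eq:split} for $H_\xi$ at $\sqrt{q_1}x$, with $V=\mathbb Rx$, has maximum at least $GS(\xi^{[q_1]})-C\varepsilon_N$ over $|y|^2=1-q_1$. There are at most two good points. If there is one, then $M_N(\xi)\ge GS-C\varepsilon_N$, because the linear term in \eqref{eq:split} vanishes at a critical point.

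The remainder is independent of $(H(x),\nabla H(x))$. By \eqref{eq:good} and Chebyshev's inequality, the third condition has probability tending to one. The Euclidean Hessian $A$ of $H$ at $x$, restricted to $x^\perp$, is also independent of $(H(x),\nabla H(x))$. It is a GOE matrix with off-diagonal variance $\zeta''(1)/N$. The weighted Kac--Rice formula \cite[Chapter 6]{AW} shows that the expected number of good points is
\begin{equation}\label{eq:KR}
\operatorname{Vol}(\mathbb S)\Bigl(\frac N{2\pi\zeta'(1)}\Bigr)^{(N-1)/2}\,\e\bigl[|\det(\mu I-A)|\,1_{\{x\text{ is good}\}}\,\big|\,\nabla_\perp H(x)=0\bigr].
\end{equation}

Let $\Omega(\mu)$ be the integral of $\log(\mu-\cdot)$ against the semicircle law of variance $\zeta''(1)$. Since $\delta^2\zeta''(1)\le1$, we have $\Omega(\mu_*)=\delta^2\zeta''(1)/2-\log\delta$ and $\Omega'(\mu_*)=\delta$. The point $\mu_*$ lies at or beyond the spectral edge, and there $\Omega'$ is $\frac12$-H\"older. Thus
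$$\Omega(\mu_*+v)\ge\Omega(\mu_*)+\delta v-CN^{-2/3}.$$
By eigenvalue rigidity \cite{EYY}, for every $\epsilon>0$, with probability tending to one each eigenvalue $\lambda_j$ of $A$ is within $N^{\epsilon-2/3}\min(j,N-j)^{-1/3}$ of its semicircle quantile. As $v\ge N^{-4/9}$, this gives $\log\det(\mu I-A)\ge N\Omega(\mu)-N^{1/3}$.

On the window, the density of $(H(x),\mu)$ is at least $\exp(-N(aE+\delta\mu_*)/2-N\delta v-CN^{1/3})$. The window has area $N^{-10/9}$, and the prefactor in \eqref{eq:KR} is $(e/\zeta'(1))^{N/2}$ up to a power of $N$. The terms $\delta v$ cancel. By Lemma \ref{lem:bands}, \eqref{eq:KR} is therefore at least $\exp(N\Theta-CN^{1/3})$, where
$$\Theta=\frac12+\frac12\log(L\delta)-\frac12\Bigl(\log\frac L\delta+1+\delta^2\zeta''(1)\Bigr)+\frac{\delta^2\zeta''(1)}2-\log\delta=0 .$$
The probability that a good point exists is at least half of \eqref{eq:KR}.
\end{proof}

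\begin{proof}[\bf Proof of Theorem \ref{thm:rate} for $h=0$ and of Theorem \ref{thm:var}]
The case $\gamma_2\ne0$ of the mean and variance bounds was proved in Section \ref{sec:quad}. If $\gamma_2=0$, Propositions \ref{prop:upper} and \ref{prop:KR} give, for the mixture $\xi$ and $a=\alpha_0(0)$,
$$GS-C\varepsilon_N\le f_N(a/2)\le f_N(a)\le GS+C\varepsilon_N .$$
Both bounds now follow from \eqref{eq:convex}.

For chaos we use the standard spectral argument \cite{Chatt}. Let $w_k$ be the squared norm of the degree $k$ Hermite component of $L_N$. For each coupling, take the expected product of the corresponding partial derivatives of the two ground state energies. These numbers are nonnegative, and their sum is $\sum_kkt^{k-1}w_k\le\Var(L_N)/(1-t)$. The couplings of degree $p$ contribute $N\gamma_p^2\,\e R(\sigma_t^*,\tau_t^*)^p$ to this sum.
\end{proof}

\section{Proof of the results with an external field}\label{sec:field}

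By symmetry let $h>0$. Write $H=H_\xi$, so that $L_N/N=\max_{\mathbb S}(H(x)+h\,e_1\cdot x)$ for a unit vector $e_1$. We construct a point of squared norm $q_0$ whose energy is a sum of independent variables, and above which the band model is exactly Gaussian.

\subsection{The construction}

Let $\psi(r)=L_0^2(\xi'(r)+h^2)$. Lemma \ref{lem:min} gives $\psi(q_0)=q_0$, $\psi'(q_0)\le1$, and
\begin{equation}\label{eq:GSfield}
GS=q_0/L_0+GS(\xi^{[q_0]}).
\end{equation}
Here and below, band terms are absent if $q_0=1$. On $[0,q_0]$ we have $\psi(r)-r\ge c(q_0-r)^2$. This follows from Taylor's formula if $\xi'''\not\equiv0$, and otherwise from the fact that $\psi$ is affine with $\psi(0)>0$.

Put $\epsilon=N^{-2/3}$, $r_0=0$ and $r_{j+1}=\min(q_0,\psi(r_j)+\epsilon)$. Let $n$ be the first index with $r_n=q_0$. Before that index, each step increases $1/(q_0-r_j)$ by at least $c$ and $r_j$ by at least $\epsilon$. Hence $n\le C\epsilon^{-1/2}=CN^{1/3}$. Write $\delta_j=r_j-r_{j-1}$ and $\eta_j=\xi'(r_j)-\xi'(r_{j-1})$. The recursion gives
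\begin{equation}\label{eq:steps}
\delta_1=L_0^2h^2+\epsilon,\qquad\delta_{j+1}=L_0^2\eta_j\ \ (1\le j\le n-2),\qquad0\le L_0^2\eta_{n-1}-\delta_n\le\epsilon,\qquad L_0^2\eta_n\le\epsilon .
\end{equation}

Given orthonormal vectors $e_1,\dots,e_j$, let $V_j$ be their span and $P_j$ the projection onto $V_j^\perp$. Define
$$x_j=\sum_{i\le j}\sqrt{\delta_i}\,e_i,\qquad v_j=P_j\nabla H(x_j),\qquad e_{j+1}=v_j/|v_j| .$$

\begin{lemma}\label{lem:walk}
We have $L_N/N\ge U+M'+z'$, where $M'$ has the law of $\sqrt{1-n/N}\,M_{N-n}(\xi^{[q_0]})$, $z'$ is a centered Gaussian of variance at most $C\epsilon/N$, and
$$U=h\sqrt{\delta_1}+\frac1{\sqrt N}\sum_{j=1}^{n-1}\sqrt{\delta_{j+1}\eta_j}\;\Xi_j+\frac1{\sqrt N}\sum_{j=1}^nz_j .$$
The variables $\Xi_j,z_j$ are independent, $\Xi_j$ has the law of the norm of a standard Gaussian vector in $\mathbb R^{N-j}$, and $z_j\sim \mathcal N(0,\Delta(r_j,r_{j-1}))$.
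\end{lemma}

\begin{proof}
Reveal in turn $H|_{V_1}$, $v_1$, $H|_{V_2}$, $v_2$, and so on. Each observation is a linear function of $H$ chosen according to the earlier ones. So conditional laws can be computed as if the vectors $e_i$ were deterministic.

Once $H|_{V_j}$ is revealed, the only further information we hold is that $P_j\nabla H(x_i)=0$ for $i<j$. Since $x_i\cdot x_k=r_{\min(i,k)}$, the unconditioned sequence $(P_j\nabla H(x_i))_{i\le j}$ has independent increments. By \eqref{eq:split}, the conditional law of $v_j$ is thus $\mathcal N(0,\eta_jP_j/N)$. The remainder $H^{\ge2}_{x_j}$ keeps its unconditioned law and is independent of $v_j$. Now $H(x_1)$ has variance $\Delta(r_1,0)/N$, and
$$H(x_{j+1})-H(x_j)=\sqrt{\delta_{j+1}}\,|v_j|+H^{\ge2}_{x_j}\bigl(\sqrt{\delta_{j+1}}\,e_{j+1}\bigr).$$
So $U=H(x_n)+h\,e_1\cdot x_n$ has the stated form. Let $y$ maximize $H^{\ge2}_{x_n}$ over $y\in V_n^\perp$ with $|y|^2=1-q_0$. Let $M'$ be the maximum and $z'=v_n\cdot y$. The energy of $x_n+y\in\mathbb S$ is $U+M'+z'$.
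\end{proof}

\subsection{Proof of Theorems \ref{thm:rate} and \ref{thm:clt}}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{thm:rate} for $h\ne0$]
By \eqref{eq:steps}, $h\sqrt{\delta_1}\ge(\delta_1-\epsilon)/L_0$ and $\sqrt{\delta_{j+1}\eta_j}\ge\delta_{j+1}/L_0$. Also $\e\,\Xi_j/\sqrt N\ge1-n/N$. Hence $\e U\ge q_0/L_0-CN^{-2/3}$. By Lemma \ref{lem:min}$(ii)$, the bounds \eqref{eq:good} apply to $\xi^{[q_0]}$. With \eqref{eq:GSfield} we obtain
\begin{equation}\label{eq:lowerfield}
\e L_N/N\ge\e(U+M'+z')\ge GS-C\varepsilon_N .
\end{equation}
This completes the proof of Theorem \ref{thm:rate}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clt}]
We have $\chi=\int_0^{q_0}\xi'(1-L_0^2\xi'')$. Here $L_0^2\xi''\le1$ on $[0,q_0]$, and equality cannot hold throughout because $L_0^2\xi'(q_0)<q_0$. So $\chi>0$.

By \eqref{eq:lowerfield} and the upper bound in Theorem \ref{thm:rate}, the nonnegative variable $L_N/N-U-M'-z'$ has mean at most $C\varepsilon_N$. By \eqref{eq:good} and Lemma \ref{lem:walk}, the standard deviations of $M'$ and $z'$ are $o(\varepsilon_N)$. Therefore
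\begin{equation}\label{eq:L1}
\e\Bigl|\frac{L_N-N\cdot GS}{\sqrt N}-\sqrt N(U-\e U)\Bigr|\le C\sqrt N\varepsilon_N=CN^{-1/6}\log^3N .
\end{equation}
With $k=N-j$, write
$$\Xi_j-\sqrt k=\frac{\Xi_j^2-k}{2\sqrt k}-\frac{(\Xi_j-\sqrt k)^2}{2\sqrt k}.$$
The $L^1$ Berry--Esseen theorem shows that $d_W(\Xi_j-\e\,\Xi_j,\mathcal N(0,1/2))\le CN^{-1/2}$. Since $\sum_j\sqrt{\delta_{j+1}\eta_j}\le\xi'(1)^{1/2}$, the law of $\sqrt N(U-\e U)$ is within $CN^{-1/2}$ of the centered Gaussian law with variance
$$\sum_{j=1}^n\Delta(r_j,r_{j-1})+\frac12\sum_{j=1}^{n-1}\delta_{j+1}\eta_j=\xi(q_0)-\frac12\sum_{j=1}^{n-1}\delta_{j+1}\bigl(\xi'(r_j)+\xi'(r_{j-1})\bigr).$$
By \eqref{eq:steps}, the last sum telescopes to $L_0^2\xi'(q_0)^2+O(\epsilon)$. So this variance is $\chi+O(\epsilon)$, and the theorem follows from \eqref{eq:L1}.
\end{proof}

\end{document}
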